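\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\LC}{\textsc{List Colouring}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\title{A Dichotomy for List Colouring in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \LC{} can be solved deterministically in $O(\log n)$ space on $n$-vertex graphs that exclude a wall, a thick path, a tree of fans and a tree of thetas as topological minors. This extends the result of Bodlaender, Groenland and Jacob for trees and graphs of bounded tree-partition-width. On every other class closed under topological minors, including the outerplanar graphs, an algorithm using $o(\log n\log\log n)$ space would improve Savitch's theorem. For monotone formulas the dichotomy is unconditional: the size is either polynomial or $n^{\Omega(\log n/\log\log n)}$, and this gap is optimal.
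\end{abstract}

\section{Introduction}
In many assignment problems, each object has its own menu of options and conflicting objects must receive different options. In the language of graphs, each vertex $v$ has a list $L(v)$, and an \emph{$L$-colouring} picks a colour from each list so that adjacent vertices get different colours.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\LC\\
\textbf{Input:} An $n$-vertex graph $G$ and lists $L(v)\subseteq\{1,\dots,n\}$ for $v\in V(G)$.\\
\textbf{Question:} Does $G$ have an $L$-colouring?
\end{minipage}}
\medskip

Dynamic programming solves the problem in polynomial time on graphs of bounded treewidth \cite{JS}, but it needs a lot of memory. The problem is XNLP-complete parameterised by pathwidth \cite{BGNS} and XALP-complete parameterised by treewidth \cite{BGJPP}. Bodlaender, Groenland and Jacob \cite{BGJ} proved that on trees it lies in L, the class of problems decidable in deterministic logarithmic space. They extended their algorithm to graphs given with a tree-partition of bounded width, and noted that branching handles bounded treedepth. We are not aware of a later logspace algorithm for a larger class; see \cite{BGP} for an overview of the structural parameters.

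In this paper, we determine how far these results extend among the classes closed under topological minors. The answer involves four families of graphs, indexed by $t\geq 2$.
\begin{itemize}
\item The \emph{wall} $W_t$ is the $t\times t$ hexagonal grid.
\item The \emph{thick path} $\Pi_t$ is obtained from a path with $t$ edges by replacing each edge by $t$ paths of length two.
\item The \emph{fan tree} $F_t$ is obtained from the complete $t$-ary tree of height $t$ by replacing each edge from a parent $u$ to a child $w$ by a \emph{fan link}. This is a new path $p_1\dots p_t$ in which every $p_i$ is adjacent to $u$ and $p_t$ is adjacent to $w$.
\item The \emph{theta tree} $\Theta_t$ is obtained in the same way using \emph{theta links}. A theta link consists of a new vertex $x$ adjacent to $w$, and $t$ new vertices adjacent to both $u$ and $x$.
\end{itemize}
We call a graph \emph{$t$-slim} if it contains no subdivision of $W_t$, $\Pi_t$, $F_t$ or $\Theta_t$. A class is \emph{slim} if there is a $t$ for which all its graphs are $t$-slim.

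For a fixed graph $G$, let $\Col_G$ be the Boolean function that takes one bit $x_{v,\gamma}$ for each statement `$\gamma\in L(v)$' and tells whether $G$ has an $L$-colouring. This function is monotone. We prove the following.

\begin{theorem}\label{thm:main}
For every $t$, \LC{} for $t$-slim graphs is in \textup{L}. Moreover, for every $n$-vertex $t$-slim graph $G$, the function $\Col_G$ has a monotone formula of size $n^{O_t(1)}$.
\end{theorem}

No decomposition is required as part of the input. Ding and Oporowski \cite{DO} showed that a class has bounded tree-partition-width exactly when it excludes a wall, a thick path, a fan and a thick star as topological minors. Their last two obstructions correspond to our trees of links with height \emph{one}, so these classes are slim. So is every class of bounded pathwidth that excludes a thick path as a topological minor, since the other three families have unbounded pathwidth. This covers bounded treedepth, and also the outerplanar graphs of bounded pathwidth. The statement about formulas appears to be new even for trees.

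Savitch's theorem \cite{Savitch} states that $\mathrm{NL}\subseteq\mathrm{DSPACE}(\log^2 n)$. To our knowledge, this bound has not been improved since 1970 (see \cite{Edenhofer} for a recent discussion). Our second result shows that none of the four families can be dropped from Theorem~\ref{thm:main} without improving it.

\begin{theorem}\label{thm:lower}
Let $\C$ be a class that is closed under topological minors and is not slim.
\begin{enumerate}[(i)]
\item If \LC{} on $\C$ can be solved deterministically in $o(\log n\log\log n)$ space, then $\mathrm{NL}\subseteq\mathrm{DSPACE}(o(\log^2 n))$.
\item For infinitely many $G\in\C$, every monotone formula for $\Col_G$ has size $n^{\Omega(\log n/\log\log n)}$, where $n=|V(G)|$.
\end{enumerate}
\end{theorem}

The bound in (ii) is attained by a minor-closed class (Proposition~\ref{prop:tight}). Since $\Pi_t$ is a minor of $\Theta_t$ and of every sufficiently large wall, minor-closed classes need only two of the obstructions.

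\begin{corollary}
Assume that $\mathrm{NL}\not\subseteq\mathrm{DSPACE}(o(\log^2 n))$. On a class closed under topological minors, \LC{} is in \textup{L} if and only if the class is slim. On a minor-closed class, it is in \textup{L} if and only if the class misses some thick path and some fan tree. In particular, it is not in \textup{L} on outerplanar graphs.
\end{corollary}

Our proof does not use the algorithm of \cite{BGJ}, but it borrows the idea of grouping subproblems into doubly exponential brackets. We store a colour through a short hash value, in the spirit of colour-coding \cite{AYZ}, using a variant of the powering construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. The structural part is modelled on \cite{DO} and on the disjointed partitions of Campbell et al.\ \cite{Campbell}. Kurkofka \cite{Kurkofka} studied vertices shared by many edge-disjoint paths in infinite graphs, and our `bundles' are a finite relative of that idea. Other related results are the dichotomy for \textsc{List $H$-Colouring} between L and NL-hardness \cite{EHLR}, which restricts the target rather than the input graph, and the structure theorem for graphs without large walls and fans \cite{JLP}.

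Section~\ref{sec:prelim} collects the tools we cite. Section~\ref{sec:warmup} gives the hashing algorithm and applies it to trees. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and list open problems in Section~\ref{sec:concl}. A Ramsey-type argument and the proof that the gap is optimal are in the appendix.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and logarithms are binary. We write $|H|$ for the number of vertices of $H$. For a subgraph $H$ of $G$, the set $N_G(H)$ consists of the vertices outside $H$ with a neighbour in $H$. A graph is a \emph{topological minor} of $G$ if $G$ contains a subdivision of it. Undefined terms are as in \cite{Diestel}.

\subsection{Computations in logarithmic space}
Logspace transducers are closed under composition. Undirected connectivity is in L \cite{Reingold}, so in logspace we can find the components of a graph and sort them by size. We also use the logspace version of Courcelle's theorem \cite{EJT}: a fixed monadic second-order (MSO) sentence can be evaluated in logspace on graphs of bounded treewidth.

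\subsection{Treewidth}
We need three standard facts due to Robertson and Seymour \cite{RS2,RS5}.
\begin{enumerate}[(T1)]
\item For every $t$ there is a $k$ such that graphs with no subdivision of $W_t$ have treewidth at most $k$.
\item If $G$ has treewidth at most $k$ and $S\subseteq V(G)$, then we can delete at most $k+1$ vertices so that each remaining component contains at most $|S|/2$ vertices of $S$.
\item If $G$ has treewidth at most $k$ and a family of connected subgraphs of $G$ has no $d$ pairwise disjoint members, then some set of at most $(d-1)(k+1)$ vertices meets every member.
\end{enumerate}

\subsection{Monotone formulas}
A \emph{monotone formula} is a tree of AND and OR gates whose leaves are variables or constants. Its \emph{size} is the number of leaves. Let $\Reach_N$ be the function that takes the arcs of a digraph on $\{1,\dots,N\}$ and tells whether there is a directed path from $1$ to $N$. Evaluating it is NL-complete. We use two results of Karchmer and Wigderson \cite{KW}.
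\begin{enumerate}[(KW1)]
\item A monotone formula of size $s$ for $f$ gives a partition of $f^{-1}(1)\times f^{-1}(0)$ into at most $s$ rectangles $\mathcal A\times\mathcal B$, each with a variable that is $1$ throughout $\mathcal A$ and $0$ throughout $\mathcal B$.
\item Monotone formulas for $\Reach_N$ have size $N^{\Omega(\log N)}$.
\end{enumerate}

\section{Warm up: hashing colours, and the case of trees}\label{sec:warmup}
Branching on the colour of a separating vertex takes $\log n$ bits per level of recursion. However, to certify that a vertex differs in colour from $m$ of its neighbours, a hash value of about $\log m$ bits usually suffices. We first define a decomposition that measures this cost.

\subsection{Cut trees}
\begin{definition}
A \emph{$K$-cut tree} of $G$ is a rooted tree whose nodes are non-empty subsets of $V(G)$, called \emph{pieces}. The root is $V(G)$, the leaves are singletons, and each internal piece $P$ has at least two children, which partition it. Let $E_P$ be the set of edges of $G$ between different children of $P$. Each internal piece comes with a \emph{centre} $X_P\subseteq P$ of at most $K$ vertices that meets every edge of $E_P$.

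The \emph{cost} of $P$ is the least integer $c$ such that $|E_P|\leq 2^c$ and $P$ has at most $2^c$ children. The cost of the cut tree is the maximum total cost of the internal pieces on a path from the root to a leaf.
\end{definition}

Each internal piece has cost at least $1$ and at most $O(\log |P|)$. There are fewer than $n$ internal pieces, and a cut tree of cost $D$ satisfies $n\leq 2^D$.

\subsection{Storing colours via fingerprints}
\begin{lemma}\label{lem:eval}
Let $K\geq1$ and $n\geq 2$. Given an $n$-vertex instance $(G,L)$ and a $K$-cut tree of $G$ of cost $D$, \LC{} can be solved in $O(KD)$ space. Moreover, $\Col_G$ has a monotone formula of size $2^{O(KD)}$.
\end{lemma}

\begin{proof}
Let $\F$ be the field with $2^{21D}$ elements. We view it as a vector space over $\F_2$ with the standard bilinear form $\langle\cdot,\cdot\rangle$, and we identify the colours with distinct elements of $\F$. For each internal piece $P$ and each $1\leq i\leq 9D$, choose a number $\iota(P,i)$ between $1$ and $9Dn\leq 2^{5D}$, all of them distinct. A \emph{seed} is a pair $(\xi,\eta)\in\F^2$. Given a seed, the \emph{$b$-bit fingerprint} of a colour $\gamma$ at $P$ is
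\[
f_{P,b}(\gamma)=\big(\langle \eta,\gamma\,\xi^{\iota(P,1)}\rangle,\dots,\langle \eta,\gamma\,\xi^{\iota(P,b)}\rangle\big)\in\{0,1\}^b .
\]

\begin{claim}\label{claim:seed}
For every proper colouring $\varphi$ of $G$, there are a seed and positive integers $b(P)$ with the following properties. We have $f_{P,b(P)}(\varphi(u))\neq f_{P,b(P)}(\varphi(v))$ for all $uv\in E_P$, and the sum of the $b(P)$ along any path from the root to a leaf is at most $9D$.
\end{claim}

\begin{proof}
Choose the seed uniformly at random. Let $b(P)$ be the least $b\in\{1,\dots,9D\}$ with the first property, or $9D+1$ if there is none. Suppose that the internal pieces $P_1,\dots,P_m$ on some path from the root to a leaf have $\sum_j b(P_j)>9D$. Since $m\leq D$, there are integers $0\leq a_j<b(P_j)$ with sum $8D$. Whenever $a_j>0$, some edge of $E_{P_j}$ has ends whose colours have the same $a_j$-bit fingerprint at $P_j$.

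There are at most $2^D$ choices for the path, at most $\binom{9D}{D}\leq(9e)^D<2^{5D}$ choices for the $a_j$, and at most $2^D$ choices for the edges. For a fixed choice, the event consists of $8D$ equations $\langle\eta,\delta\xi^{\iota}\rangle=0$, with non-zero coefficients $\delta$ and distinct exponents $\iota$.

Every non-empty sum of these monomials $\delta\xi^\iota$ is a non-zero polynomial in $\xi$ of degree at most $2^{5D}$. Their values are therefore linearly independent over $\F_2$, except with probability at most $2^{8D}2^{5D}/2^{21D}=2^{-8D}$. If they are independent, then $\eta$ satisfies the equations with probability $2^{-8D}$. So the probability of failure is less than $2^{7D}\cdot 2^{1-8D}\leq 1$.
\end{proof}

The algorithm tries every seed, and accepts if the following procedure $\textsc{check}(P)$ accepts at the root for some seed. When $\textsc{check}(P)$ is called, each proper ancestor $Q$ of $P$ holds a \emph{record} $(b_Q,\beta_Q)$, where $b_Q\geq 1$ and $\beta_Q\colon X_Q\to\{0,1\}^{b_Q}$.
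\begin{enumerate}
\item If $P$ is internal, try every record $(b_P,\beta_P)$ with $b_P+\sum_Q b_Q\leq 9D$. Accept if, for some record, \textsc{check} accepts on all children of $P$.
\item If $P=\{v\}$, accept if some $\gamma\in L(v)$ satisfies the following for every proper ancestor $Q$:
\begin{enumerate}[(a)]
\item if $v\in X_Q$, then $f_{Q,b_Q}(\gamma)=\beta_Q(v)$;
\item if $uv\in E_Q$ and $u\in X_Q$, then $f_{Q,b_Q}(\gamma)\neq\beta_Q(u)$.
\end{enumerate}
\end{enumerate}
If an $L$-colouring exists, then Claim~\ref{claim:seed} provides a seed and records that are accepted. Conversely, an accepting run selects one record for each internal piece and one colour from each list. Every edge $uv$ lies in some $E_Q$, say with $u\in X_Q$. By (a) for $u$ and (b) for $v$, the two colours have different fingerprints, so they are different.

For each ancestor $Q$, the stack holds its record and the index of the current child. With self-delimiting codes, this takes $O(KD)$ bits in total, and it determines the current piece. The seed, an irreducible polynomial defining $\F$ (found by exhaustive search) and the test at a leaf take $O(D)$ further bits.

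Unrolling the algorithm gives a monotone formula, since step 2 is an OR of variables $x_{v,\gamma}$. A leaf of this formula is determined by the seed, a piece, the records of its ancestors and at most one colour. So there are $2^{O(KD)}$ leaves.
\end{proof}

\subsection{Brackets}
The next lemma builds the part of a cut tree that removes one separator.

\begin{lemma}\label{lem:brackets}
Fix $K$. Let $H$ be a connected induced subgraph of $G$ with $|H|\geq2$. Let $X\subseteq V(H)$ be a set of at most $K$ vertices such that every component of $H-X$ has at most $|H|/2$ vertices. Call a component \emph{loose} if it sends at most $K$ edges to $X$.

Then $V(H)$ can be split, through pieces with centre $X$, into the singletons of $X$ and the components of $H-X$. The total cost on the way to a loose component $C$ is $O(\log(|H|/|C|))$, and on the way to any other part it is $O(\log|H|)$.
\end{lemma}

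\begin{proof}
Let $C_1,\dots,C_m$ be the loose components in order of non-increasing size, with ties broken by the smallest vertex. For $j\geq0$, \emph{bracket $j$} consists of the $C_i$ with $2^{2^j}\leq i+1<2^{2^{j+1}}$. Let $J$ be the index of the first empty bracket.

Put $P_0=V(H)$. For $j<J$, the children of $P_j$ are the components in bracket $j$ and the set $P_{j+1}$ of all its other vertices. Unless $P_J$ is a singleton, its children are the singletons of $X$ and the components that are not loose.

For $j<J$, the cost of $P_j$ is at most $2^{j+1}+\lceil\log K\rceil$. So reaching a component $C_i$ in bracket $j$ costs $O(2^j)$. On the other hand, $|H|/|C_i|\geq\max(2,i)\geq\sqrt{i+1}$, so $\log(|H|/|C_i|)\geq 2^{j-1}$. Finally, $2^J=O(\log|H|)$ and $P_J$ costs $O(\log |H|)$.
\end{proof}

In a tree, let $X$ consist of a centroid. All components are then loose, and we repeat the construction in each of them. The costs telescope to $O(\log n)$, so Lemma~\ref{lem:eval} gives monotone formulas of polynomial size for trees. It also gives the main theorem of \cite{BGJ}, once the cut tree is computed in logspace as in Section~\ref{subsec:build}.

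\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We can afford to pass through a component that is not loose only a bounded number of times. We will define a bounded quantity, the \emph{rank}, and find separators for which every component is loose or has smaller rank.

Throughout this section, $t$ is fixed and `constant' means depending only on $t$. Let $k$ be given by (T1), and put $d=(t+1)(4t)^t$. Subgraphs of $t$-slim graphs are $t$-slim. They have treewidth at most $k$ and contain no subdivision of $\Pi_d$.

\subsection{Rank}
\begin{definition}
The empty graph has rank $0$, and all other graphs have rank at least $1$. For $h\geq1$, a graph $G$ has \emph{rank at least $h+1$} if there are a vertex $v$ and $d$ pairwise disjoint connected subgraphs of $G-v$, each of which has rank at least $h$ and contains at least $d$ neighbours of $v$.
\end{definition}

Passing to a subgraph does not increase the rank. For each fixed $h$, having rank at least $h$ is expressible in MSO. The following lemma is proved in Appendix~\ref{app:rank}.

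\begin{lemma}\label{lem:rank}
Every $t$-slim graph has rank at most $4t$.
\end{lemma}

\begin{lemma}\label{lem:guard}
Let $h\geq1$, and let $G$ be $t$-slim of rank at most $h$. For every vertex $v$, there is a set $Z(v)\ni v$ of at most $z:=d(k+1)$ vertices such that every connected subgraph of $G-Z(v)$ of rank $h$ contains fewer than $d$ neighbours of $v$.
\end{lemma}

\begin{proof}
Consider the connected subgraphs of $G-v$ of rank $h$ that contain at least $d$ neighbours of $v$. No $d$ of them are pairwise disjoint. Apply (T3) and add $v$.
\end{proof}

\subsection{Bundles of edge-disjoint paths}
An \emph{$(r,N)$-bundle} consists of distinct vertices $y_0,\dots,y_r$, called \emph{knots}, and $N$ edge-disjoint paths from $y_0$ to $y_r$, each visiting the knots in this order. The parts of the paths between two consecutive knots form a \emph{gap}. Our aim is to exclude large bundles. We first show that a large bundle can always be given a further knot.

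\begin{lemma}\label{lem:refine}
For all $r\geq d$ and $N'\geq 1$, there is an $N$ with the following property. In any $(r,N)$-bundle in a $t$-slim graph, some $N'$ of the paths form an $(r+1,N')$-bundle with the old knots and one new knot.
\end{lemma}

\begin{proof}
Put $N=(d+r)(2r^2(k+1)N'+1)$, and let $Y$ be the set of knots. If a vertex outside $Y$ lies on at least $rN'$ paths, then $N'$ of them visit it in the same gap and we are done. Suppose there is no such vertex.

Fix a rooted tree decomposition of width at most $k$. For a path $Q$ of the bundle and each of the at most $r$ components of $Q-Y$, take the bag nearest to the root that meets the component. Let $B(Q)$ be the union of these bags, minus $Y$, so that $|B(Q)|\leq r(k+1)$. If two subtrees of a rooted tree intersect, then one contains the root of the other. Hence, if paths $Q$ and $Q'$ meet outside $Y$, then $Q'$ meets $B(Q)$ or $Q$ meets $B(Q')$.

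It follows that at most $N\cdot r^2(k+1)N'$ pairs of paths meet outside $Y$. By Tur\'an's theorem, some $d+r$ paths are pairwise disjoint outside $Y$. At most $r$ of them use an edge between consecutive knots. The other paths contain a subdivision of $\Pi_d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nobundle}
There is a constant $N$ such that no $t$-slim graph contains a $(d,N)$-bundle.
\end{lemma}

\begin{proof}
By induction on $h$, we find $N_h$ such that no $t$-slim graph of rank at most $h$ contains a $(d,N_h)$-bundle. This suffices by Lemma~\ref{lem:rank}. Take $N_0=1$. Let $h\geq1$, and suppose that a $t$-slim graph $G$ of rank at most $h$ has a bundle with knots $y_0,\dots,y_d$ and sufficiently many paths.

We choose new knots $x_0,\dots,x_d$, starting with $x_0=y_0$. Suppose that $i<d$ and that $x_i$ lies on all remaining paths, no later than $y_i$. On each of these paths, consider the first vertex after $x_i$ that belongs to $Z(x_i)\cup\{y_0,\dots,y_d\}$. It comes no later than $y_{i+1}$. Let $x_{i+1}$ be the most frequent such vertex, and keep only the paths for which it is the first one. Each step keeps at least a $1/(z+d+1)$ fraction of the paths. Truncating the paths at $x_d$ gives a bundle with knots $x_0,\dots,x_d$, in which the interior of the gap from $x_i$ to $x_{i+1}$ avoids $Z(x_i)$.

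Now apply Lemma~\ref{lem:refine} $d^2+1$ times. If we started with enough paths, then at least $\max(d,N_{h-1})$ remain. For some $i$, at least $d+1$ of the added knots lie between $x_i$ and $x_{i+1}$. Let $C$ be the union of the parts of the remaining paths strictly between $x_i$ and $x_{i+1}$.

These parts share a knot, so $C$ is connected. It avoids $Z(x_i)$, and it contains at least $d$ neighbours of $x_i$ because the paths are edge-disjoint. By Lemma~\ref{lem:guard}, $C$ has rank at most $h-1$. But $C$ contains a $(d,N_{h-1})$-bundle, a contradiction.
\end{proof}

\subsection{Cutting out a vertex}
The following lemma is the main structural step. Lemma~\ref{lem:guard} controls the edges at $v$, but not those at the other vertices of $Z(v)$. We therefore iterate it, and use Lemma~\ref{lem:nobundle} to show that a small edge cut ends the iteration.

\begin{lemma}\label{lem:local}
There is a constant $K_0$ with the following property. Let $G$ be $t$-slim of rank $h$, and let $v\in V(G)$. Then there is a set $X\ni v$ of at most $K_0$ vertices such that every component of $G-X$ has rank less than $h$ or sends at most $K_0$ edges to $X$.
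\end{lemma}

\begin{proof}
Call a connected subgraph \emph{full} if it has rank $h$. Put $X_0=\{v\}$ and $X_{i+1}=\bigcup_{x\in X_i}Z(x)$. These sets are increasing, and $U=X_d$ has at most $z^d$ vertices. Let $\lambda=d^2z^d+z^{d^2}N$, with $N$ from Lemma~\ref{lem:nobundle}. Let $Y$ consist of $v$ and the vertices of $U$ that are joined to $v$ by $\lambda$ edge-disjoint paths.

\begin{claim}\label{claim:few}
Every full subgraph $C$ of $G-U$ contains fewer than $d$ neighbours of each $y\in Y$.
\end{claim}

\begin{proof}
If $y\in X_{d-1}$, then $Z(y)\subseteq U$ and the claim follows from Lemma~\ref{lem:guard}. Otherwise, suppose that $y$ has a neighbour in $C$. For $1\leq i\leq d-1$, let $C_i$ be the component of $G-X_i$ that contains $C$ and $y$. It is full, so by Lemma~\ref{lem:guard} it sends fewer than $dz^d$ edges to $X_{i-1}$.

Take $\lambda$ edge-disjoint paths from $y$ to $v$, and discard those that use one of these edges for some $i$. At least $z^{d^2}N$ paths remain. On each of them, the first vertex outside $C_i$ belongs to $X_i\setminus X_{i-1}$. So each remaining path has $d-1$ distinct internal vertices in $U$. At least $N$ of the paths give the same such vertices in the same order. These paths form a $(d,N)$-bundle, a contradiction.
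\end{proof}

By Menger's theorem, for each $u\in U\setminus Y$ there is a vertex set $A_u$ that contains $v$, does not contain $u$, and is left by fewer than $\lambda$ edges. By the definition of $Y$, we have $Y\subseteq A_u$. Let $A$ be the intersection of these sets, with $A=V(G)$ if $U=Y$. Then $A\cap U=Y$, and the set $\partial A$ of edges leaving $A$ has size at most $m:=\lambda z^d$.

Let $S$ be the union of $Y$ and the components of $G[A]-Y$ that are not full. Let $X$ consist of $Y$ and the vertices of $S$ incident with $\partial A$, so that $|X|\leq z^d+m$. An edge leaving $S$ either lies in $\partial A$ or joins $Y$ to a full component of $G[A]-Y$. In both cases, its end in $S$ belongs to $X$. So each component $C$ of $G-X$ is contained in $S$ or disjoint from $S$.

In the first case, $C$ lies in a component of $G[A]-Y$ that is not full, and so it has rank less than $h$. In the second case, each edge from $C$ to $X$ lies in $\partial A$, or joins $Y$ to a full component of $G[A]-Y$ contained in $C$. Such a component is either equal to $C$ or incident with $\partial A$, so there are at most $m+1$ of them. Each avoids $U$, so by Claim~\ref{claim:few} it sends at most $dz^d$ edges to $Y$. Thus $K_0=m+(m+1)dz^d$ works.
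\end{proof}

\subsection{Description of the algorithm}\label{subsec:build}
Let $G$ be the $t$-slim input graph, and put $K=(2k+2)K_0$. To keep the recursion in logspace, we ensure that the subgraphs we visit have few neighbours.

\begin{lemma}\label{lem:separator}
Let $H$ be a connected induced subgraph of $G$ with $|N_G(H)|\leq 4K$. Then there is a set $X\subseteq V(H)$ of at most $K$ vertices such that every component $C$ of $H-X$ satisfies:
\begin{enumerate}[(i)]
\item $|C|\leq|H|/2$;
\item $|N_G(C)|\leq 4K$;
\item $C$ sends at most $K$ edges to $X$, or has smaller rank than $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_1$ be given by (T2) for the set $V(H)$ in $H$, and let $S_2$ be given by (T2) for the set $N_G(H)$ in $G$. For each $v\in S_1\cup(S_2\cap V(H))$, apply Lemma~\ref{lem:local} to $H$ and $v$ to obtain a set $X(v)$. Let $X$ be the union of these at most $2k+2$ sets. Then $|X|\leq K$, and (i) holds since $S_1\subseteq X$.

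A neighbour of $C$ lies in $X$, or in $S_2$, or it is a vertex of $N_G(H)$ in the same component of $G-S_2$ as $C$. So $|N_G(C)|\leq K+(k+1)+2K\leq4K$.

If $C$ has the same rank as $H$, then so does the component of $H-X(v)$ containing it. Hence $C$ sends at most $K_0$ edges to each $X(v)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\geq2$, and we build a $K$-cut tree of $G$. If $G$ is disconnected, we first split $V(G)$ into components, at cost $O(\log n)$. For a connected subgraph $H$ with $|H|\geq2$ and $|N_G(H)|\leq4K$, we take the lexicographically first set $X$ satisfying Lemma~\ref{lem:separator}. We split $V(H)$ as in Lemma~\ref{lem:brackets}, and continue in each component of $H-X$.

Consider a path from the root to a leaf. A step from $H$ to a loose component $C$ costs $O(\log(|H|/|C|))$, and these costs sum to $O(\log n)$. Every other step costs $O(\log n)$, and it either lowers the rank or ends at a leaf. By Lemma~\ref{lem:rank}, there are at most $4t+1$ such steps. So the cut tree has cost $O(\log n)$.

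It remains to compute the cut tree in logspace. For a given vertex $u$, we list the pieces containing $u$, from the root downwards. We store only the set $N_G(H)$ for the current subgraph $H$. This takes $O(\log n)$ bits, and it determines $H$ as the component of $G-N_G(H)$ containing $u$.

We find $X$ by trying all sets of at most $K$ vertices. Conditions (i)--(iii) can be tested in logspace, since the rank is determined by a constant number of MSO sentences. Given $X$, we sort the loose components and output those pieces from Lemma~\ref{lem:brackets} that contain $u$, with their centres. If $u\in X$, we stop. Otherwise, we overwrite $N_G(H)$ by $N_G(C)$, where $C$ is the component of $H-X$ containing $u$, and repeat.

Doing this for all $u$ and removing duplicates yields the cut tree. Both statements of the theorem now follow from Lemma~\ref{lem:eval}.
\end{proof}

\section{Classes that are not slim}\label{sec:lower}
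We now prove Theorem~\ref{thm:lower}. In each of the four families, every member is a topological minor of the next. So $\C$ contains one of the families entirely, together with all topological minors of its members. We use convenient names for the colours. Each construction has at most as many colours as vertices, so they can be renamed to lie in $\{1,\dots,n\}$.

\subsection{Thick paths and walls}
For these two families, we construct in $O(\log N)$ space a graph $G\in\C$ that depends only on $N$, together with lists. Each colour in a list is either always present, or present exactly when a specified arc belongs to a digraph on $\{1,\dots,N\}$. The instance will be colourable exactly when $\Reach_N$ holds. This makes \LC{} on $\C$ NL-hard, which gives (i). Substituting variables and constants in a formula for $\Col_G$ gives a formula for $\Reach_N$, so (ii) follows from (KW2).

\paragraph{Thick paths.} We use the standard encoding of binary constraints by lists (see \cite{BGP}). Take vertices $v_0,\dots,v_N$ with $L(v_0)=\{(0,1)\}$, $L(v_N)=\{(N,N)\}$ and $L(v_i)=\{i\}\times\{1,\dots,N\}$ otherwise. For each $1\leq i\leq N$ and each $a\neq b$, add a common neighbour of $v_{i-1}$ and $v_i$. Its list is $\{(i-1,a),(i,b)\}$, together with a further colour $*$ if $ab$ is an arc. The graph is a subgraph of a thick path. The colours of $v_0,\dots,v_N$ extend to a colouring exactly when they describe a walk from $1$ to $N$ in which pauses are allowed.

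\paragraph{Walls.} Every planar graph of maximum degree three is a topological minor of a wall. Consider the CNF formula with clauses
\[
z_{0,1},\qquad z_{N,N},\qquad \bigvee\nolimits_a z_{i,a}\quad(0\leq i\leq N),\qquad \neg z_{i-1,a}\vee\neg z_{i,b}\vee y_{ab}\quad(1\leq i\leq N,\ a\neq b).
\]
An assignment to the $y_{ab}$ extends to a satisfying assignment exactly when it satisfies $\Reach_N$. Split the long clauses in the usual way, and apply Lichtenstein's reduction \cite{Lichtenstein}, which replaces each crossing in a grid drawing of the incidence graph by a fixed gadget. This takes logarithmic space and preserves the extension property. It produces a formula with at most three variables per clause, and a planar drawing of its incidence graph.

Replace each variable $y$ with $m$ occurrences by a path on $2m$ vertices, all with list $\{y,\neg y\}$. Attach the $m$ clauses to the vertices in odd positions, in the cyclic order of the drawing. The list of a clause consists of its literals. The graph is planar and has maximum degree three.

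The odd vertices of a path all get the same colour, which we read as the false literal. A clause can then be coloured exactly when it contains a true literal. Finally, keep the colour $\neg y_{ab}$ in the list of the first vertex of the path of $y_{ab}$ only if $ab$ is an arc. The instance is colourable exactly when some subset of the arcs satisfies $\Reach_N$.

\subsection{Fan trees and theta trees}
Let $T$ be a rooted tree with a list for each node. For each non-root node $w$, let $S_w$ be a non-empty set of colours with $0\notin S_w$. Call a choice of colours from the lists \emph{good} if $w$ gets a non-zero colour whenever its parent gets a colour in $S_w$.

\begin{lemma}\label{lem:links}
In logspace, we can replace the edges of $T$ by gadgets so that the good choices are exactly the restrictions to $V(T)$ of the list colourings of the resulting graph. This graph has $O(\sum_w|S_w|)$ vertices, and can be made a subgraph of a fan tree or of a theta tree, as desired. The gadgets and their lists depend only on the sets $S_w$.
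\end{lemma}

\begin{proof}
Let $u$ be the parent of $w$, let $S_w=\{s_1,\dots,s_m\}$, and let $*$ be a new colour.

For theta trees, add a neighbour $x$ of $w$ with list $\{0,*\}$, and common neighbours $p_1,\dots,p_m$ of $u$ and $x$ with $L(p_i)=\{s_i,*\}$.

For fan trees, add a path $p_1q_1\dots p_mq_m$ with $L(p_i)=\{s_i,*\}$ and $L(q_i)=\{*,s_{i+1}\}$, where $s_{m+1}=0$. Join $u$ to all $p_i$, and join $q_m$ to $w$.

If $u$ has colour $s_i$, then $p_i$ must get $*$. This forces the colour $0$ on $x$, or along the path on $q_m$, so $w$ has a non-zero colour. Conversely, if $w$ has a non-zero colour, then giving $*$ to all $p_i$ extends to the gadget. If the colour of $u$ is not in $S_w$, we give $s_i$ to each $p_i$ and $*$ to the other new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) for fan trees and theta trees]
We encode a version of Savitch's recursion that splits a walk into $r$ parts at a time. Given a digraph on $\{1,\dots,N\}$, put $r=\lceil\sqrt{\log N}\rceil$ and $h=\lceil\log N/\log r\rceil$.

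The nodes of $T$ carry labels $(a,b,\ell)$, and the root has label $(1,N,h)$. A node with label $(a,b,\ell)$ and $\ell\geq1$ has $N^2$ children, with labels $(a',b',\ell-1)$ for all $a',b'$. Its list consists of $0$ and all vertex sequences $(a_0,\dots,a_r)$ with $a_0=a$ and $a_r=b$. For a child $w$ with label $(a',b',\ell-1)$, let $S_w$ be the set of all sequences of $r+1$ vertices in which $a'$ is somewhere directly followed by $b'$. A leaf with label $(a,b,0)$ has list $\{0,1\}$ if $a=b$ or $ab$ is an arc, and list $\{0\}$ otherwise.

Colouring a whole subtree with $0$ is always good. By induction on $\ell$, the subtree of a node with label $(a,b,\ell)$ has a good choice with a non-zero colour at that node exactly when $b$ is at distance at most $r^\ell$ from $a$. We delete $0$ from the list of the root. Since $r^h\geq N$, Lemma~\ref{lem:links} then gives an instance on a graph in $\C$ that is colourable exactly when $\Reach_N$ holds.

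The number $n$ of vertices is $O(N^{2h+r+1})$, so $\log n=O(\log^2N/\log\log N)$. The instance can be generated in $O(\log^2N/\log\log N)$ space. As $\log n\log\log n=O(\log^2N)$, composing this reduction with the assumed algorithm decides $\Reach_N$ in $o(\log^2N)$ space.
\end{proof}

For (ii) we use matrix rank, following the method of Razborov \cite{Razborov}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) for fan trees and theta trees]
Let $p$ be large and put $h=\lfloor p/\log p\rfloor$. Let $T$ be the complete $p$-ary tree of height $h$. The colours of its nodes are $0$, $1$ and the non-empty subsets of $\{1,\dots,p\}$. If $w$ is the $j$th child of its parent, let $S_w$ consist of the subsets containing $j$. Lemma~\ref{lem:links} gives a graph $G\in\C$ with $n=O(p^h2^p)=2^{O(p)}$ vertices.

Let $A=(A_1,\dots,A_h)$ be a sequence of non-empty subsets of $\{1,\dots,p\}$. A node is \emph{$A$-active} if the $i$th step on its path from the root goes to a child with index in $A_i$, for every $i$. For such sequences $A$ and $B$, we define two list assignments. In both, the gadgets have their fixed lists, and every node of $T$ except the root has the colour $0$ in its list.
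\begin{itemize}
\item In $L_A$, each $A$-active internal node at depth $i-1$ also has the colour $A_i$, and each $A$-active leaf also has the colour $1$.
\item In $L^B$, each internal node also has all non-empty subsets, and each leaf also has the colour $1$, with two exceptions. A $B$-active internal node at depth $i-1$ lacks the subsets disjoint from $B_i$, and a $B$-active leaf lacks $1$.
\end{itemize}
There is an $L_A$-colouring, in which exactly the $A$-active nodes get non-zero colours. There is no $L^B$-colouring. Indeed, the root would have a non-zero colour, and a $B$-active internal node with a non-zero colour has a $B$-active child with a non-zero colour. This is impossible at a leaf.

Suppose that $\gamma\in L_A(u)\setminus L^B(u)$. Then $u$ is a node of $T$ that is both $A$-active and $B$-active. If $u$ is a leaf, then $A_i\cap B_i\neq\emptyset$ for all $i$. If $u$ is internal at depth $i-1$, then $\gamma=A_i$ and $A_i\cap B_i=\emptyset$. So $u$ determines the entry
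\[
M(A,B)=\prod_{i=1}^h\,[A_i\cap B_i\neq\emptyset],
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. By (KW1), a monotone formula of size $s$ for $\Col_G$ partitions the matrix $M$ into at most $s$ constant rectangles. Hence $s$ is at least the real rank of $M$.

The matrix $M$ is the $h$th tensor power of the matrix with entries
\[
[A_1\cap B_1\neq\emptyset]=\sum_{S\neq\emptyset}[S\subseteq A_1]\,(-1)^{|S|+1}\,[S\subseteq B_1].
\]
This matrix is invertible, since the inclusion matrix of the non-empty subsets is triangular with unit diagonal. Therefore
\[
s\geq(2^p-1)^h=2^{\Omega(p^2/\log p)}=n^{\Omega(\log n/\log\log n)}.\qedhere
\]
\end{proof}

The exponent cannot be improved, as we show in Appendix~\ref{app:tight}. Here a \emph{fan} is a path together with one further vertex adjacent to all of it.

\begin{proposition}\label{prop:tight}
The class of graphs whose blocks are subgraphs of fans is minor-closed and not slim. For each $n$-vertex graph $G$ in this class, $\Col_G$ has a monotone formula of size $n^{O(\log n/\log\log n)}$.
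\end{proposition}

\section{Conclusion}\label{sec:concl}
We have shown that four obstructions govern the complexity of \LC{} on classes closed under topological minors. For monotone formulas, the classification is unconditional. For space, the negative half rests on the optimality of Savitch's theorem. Some assumption is needed as long as $\mathrm{L}=\mathrm{NP}$ has not been ruled out. For walls and thick paths, $\mathrm{L}\neq\mathrm{NL}$ is enough, but we have not been able to use this weaker assumption for the other two families.

\begin{question}
If \LC{} for subgraphs of fan trees is in \textup{L}, does it follow that $\mathrm{L}=\mathrm{NL}$?
\end{question}

Outerplanar graphs contain all fan trees but no large thick path, and we do not know whether they are strictly harder than fan trees.

\begin{question}
Is \LC{} for outerplanar graphs \textup{NL}-hard?
\end{question}

Finally, we have made no attempt to optimise the dependence on $t$ in Theorem~\ref{thm:main}.

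\appendix
\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}
Let $\sigma\in\{\mathrm{fan},\mathrm{theta}\}^s$ be a word. Let $T_\sigma$ be obtained from the complete $t$-ary tree of height $s$ by replacing the edges on the $i$th level from the top by links of type $\sigma_i$. A \emph{copy of $T_\sigma$ with handle $a$} is a subdivision of $T_\sigma$, together with a possibly trivial path from the vertex $a$ to its root that is otherwise disjoint from it.

\begin{claim}
Let $0\leq s\leq2t$, let $H$ be a connected graph of rank at least $2s+1$, and let $a\in V(H)$. Then $H$ contains a copy of $T_\sigma$ with handle $a$, for some word $\sigma$ of length $s$.
\end{claim}

\begin{proof}
We use induction on $s$. The case $s=0$ is trivial. For $s\geq1$, take a vertex $v$ and disjoint connected subgraphs $H_1,\dots,H_d$ of $H-v$, each of rank at least $2s$ and each containing at least $d$ neighbours of $v$. We will find in each $H_i$ a subdivided link from $v$ to the root of a subdivided $T_{\sigma'}$, for some word $\sigma'$ of length $s-1$.

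Fix $i$. The graph $H_i$ has a vertex $w$ and disjoint connected subgraphs $J_1,J_2$ of $H_i-w$, each of rank at least $2s-1$ and each joined to $w$ by an edge, say $e_1$ and $e_2$. Extend $e_1$, $e_2$ and spanning trees of $J_1$ and $J_2$ to a spanning tree of $H_i$, rooted at $w$. The subtrees below $e_1$ and $e_2$ are disjoint. So one of them, say the one below $e_1$, contains at most half of the neighbours of $v$ in $H_i$. Delete this subtree, and call the remaining tree $R$. By induction, $J_1$ contains a copy of some $T_{\sigma'}$ whose handle is the end of $e_1$ in $J_1$.

Mark the neighbours of $v$ in $R$. There are at least $d/2\geq t^t$ of them. Repeatedly delete unmarked leaves of $R$ other than $w$. Call a vertex \emph{special} if it is marked or has at least two children. If every vertex had fewer than $t$ children and every path down from $w$ had fewer than $t$ special vertices, then there would be fewer than $t^t$ special vertices. So one of the following holds.
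\begin{itemize}
\item Some vertex $x$ has at least $t$ children. Going down through $t$ of them to marked vertices gives $t$ internally disjoint paths from $x$ to $v$, each of length at least two. The path from $x$ up to $w$, the edge $e_1$ and the path from the handle complete a subdivided theta link.
\item Some path $Q$ down from $w$ contains $t$ special vertices. Each of them is adjacent to $v$, or has a child outside $Q$ through which we reach a marked vertex and then $v$. (We let $Q$ end at the last of the $t$ special vertices.) These connections, the path $Q$, the edge $e_1$ and the path from the handle form a subdivided fan link.
\end{itemize}
Thus each $H_i$ gives a branch at $v$, described by a word of length $s$. Since $d\geq(t+1)2^{2t}$, some $t+1$ branches have the same word $\sigma$. Take a shortest path from $a$ to their union, extend it to $v$ inside one branch, and discard that branch. The other $t$ branches and this path form a copy of $T_\sigma$ with handle $a$.
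\end{proof}

A graph of rank at least $4t+1$ has a component of rank at least $4t+1$. By the claim, it contains a subdivision of $T_\sigma$ for a word $\sigma$ of length $2t$. Some letter occurs at least $t$ times in $\sigma$. We keep $t$ levels of that type. At each node on any other level, we retain only a path through one link to one child. The result contains a subdivision of $F_t$ or $\Theta_t$, so the graph is not $t$-slim. \qed

\section{Proof of Proposition \ref{prop:tight}}\label{app:tight}
Minors of fans are subgraphs of fans, and each block of a minor of $G$ is a minor of a block of $G$. So the class is minor-closed. It contains all fan trees, so it is not slim. Each block with an edge has a \emph{hub}, a vertex whose deletion from the block leaves a path. All other vertices have degree at most three in the block.

By Lemma~\ref{lem:eval}, it suffices to construct a $3$-cut tree of cost $O(\log^2n/\log\log n)$. Let $n$ be large and put $s=\lceil\log n\rceil$. We show that a connected piece $H$ with $|H|>s$ can be split, at cost $O(\log n)$, into connected pieces of size less than $3\tau$, where $\tau=|H|/s$. We first split $G$ into components and then apply $O(\log n/\log\log n)$ such phases. All pieces then have at most $s$ vertices, and we remove their vertices one at a time at total cost $O(s\log s)$.

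Call a set \emph{small} if it has fewer than $\tau$ vertices. A \emph{cheap cut} of a connected piece is a partition into two sets, neither of them small, with at most three edges between them. Splitting the piece into the components of the two sides costs $O(1)$ and reduces the size by at least $\tau$. We apply cheap cuts for as long as possible, at total cost $O(s)$ on each path.

Let $P$ be a resulting piece with at least two vertices, and fix a hub in each of its blocks. For a block $B$ of $P$ and a vertex $p$ of $B$, let $P_{B,p}$ be the component of $P-E(B)$ containing $p$. If $p$ is not the hub of $B$, then at most three edges leave $P_{B,p}$, so $P_{B,p}$ or its complement in $P$ is small.

\begin{claim}
There is a vertex $v$ such that every component of $P-v$ is small, or consists of a path $B-v$ with the small parts $P_{B,p}$ attached at its vertices $p$.
\end{claim}

\begin{proof}
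If there is a block $B$ for which all $P_{B,p}$ are small, take its hub. Otherwise, choose $B_0$ and $v$ so that $P_{B_0,v}$ is not small and has minimum size subject to this. For any other block $B$ containing $v$, the parts $P_{B,p}$ with $p\neq v$ are proper subsets of $P_{B_0,v}$, and hence small. So $P_{B,v}$ is not small for any block $B$ containing $v$.

The component of $P-v$ containing $B-v$ is the complement of $P_{B,v}$. If $v$ is not the hub of $B$, this component is therefore small. If $v$ is the hub, then for each $p\neq v$ the complement of $P_{B,p}$ contains $P_{B,v}$, and so $P_{B,p}$ is small.
\end{proof}

We split $P$ into $\{v\}$ and the components of $P-v$, at cost $O(\log n)$. If a path with small parts attached has at least $3\tau$ vertices in total, then some edge of the path is a cheap cut, and both sides have the same form. So after at most $s$ further cheap cuts on each path of the cut tree, all pieces have fewer than $3\tau$ vertices. \qed

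\end{document}
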